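\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\DD}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\BV}{\mathfrak B}
\newcommand{\fL}{\mathsf L}
\newcommand{\fM}{\mathsf M}
\newcommand{\fQ}{\mathsf Q}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\bk}{\mathbf k}
\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdim}{sdim}
\numberwithin{equation}{section}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
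\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}

\begin{document}
\title[Small quantum groups at all dihedral groups]{Irreducible characters of small quantum groups\\ at all dihedral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded characters of the simple modules over the Drinfeld double of $\BV(V)\#\ku\DD_m$, for every dihedral group $\DD_m$, $m\geq3$, and every finite-dimensional Nichols algebra $\BV(V)$ over it. This removes the hypothesis $m=4t\geq12$ from a theorem of Garc\'ia and Vay, under which $\BV(V)$ is always an exterior algebra. The new cases include the Heckenberger--Vendramin algebras of dimension $2304$ and an algebra of type $D_4\times D_4$. For exterior algebras we give one formula, valid over any finite group.
\end{abstract}
\maketitle

\section{Introduction}

Let $\BV(V)$ be a finite-dimensional Nichols algebra over a finite group $\Gamma$. The Drinfeld double $\D(V)$ of $\BV(V)\#\ku\Gamma$ behaves like a small quantum group whose torus is the double of $\Gamma$. Its simple modules $\fL(\lambda)$ are labelled by the simple modules $\lambda$ of this torus, called \emph{weights}. The basic problem is to decompose each $\fL(\lambda)$ into weights.

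Explicit solutions are scarce when $\Gamma$ is not abelian. Pogorelsky and Vay \cite{PV} treated the $12$-dimensional Fomin--Kirillov algebra over $\DD_3$. Garc\'ia and Vay \cite{GV} treated the dihedral groups $\DD_m$ of order $2m$ with $m=4t\geq12$, over which only exterior algebras occur \cite{FG}. Recently, Ferreira and Garc\'ia Iglesias \cite{FGI} treated the $72$-dimensional tetrahedron algebra by computer.

Our main result, Theorem \ref{thm:main}, solves the problem for all dihedral groups and all $V$. For $m\neq3,4,6,8$ it follows from Theorem \ref{thm:ext}, which covers exterior algebras over an arbitrary group. Most of the work concerns $m=4,6,8$. Over $\DD_4$ there are non-exterior Nichols algebras of dimensions $2^6$, $2^{12}$ and $2^{24}$. Over $\DD_8$ the $64$-dimensional algebra of \cite{MS} is generated by a single weight. Over $\DD_6$ one meets the algebras of dimension $2304$ from \cite{HV}, which are not of diagonal type. We find that their simple modules have dimensions
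\[1,\ 24,\ 28,\ 136,\ 141,\ 164,\ 530,\ 536,\ 1620,\ 1728,\ 2304,\ 4608.\]

We rely on three known tools: the recursive strategy of \cite{GV}, a recursion of Heckenberger and Schneider \cite{HS2}, and the reflection equivalences of \cite{HS3,BLS}. Reflections of modules are also studied in \cite{W}. These tools give the boundary of a character and restrict its interior. We settle the remaining multiplicities by arguments with traces and a determinant.

Sections \ref{sec:prel} and \ref{sec:gen} contain the general theory. Section \ref{sec:dih} lists the weights and the Nichols algebras over $\DD_m$, and the characters are computed in Section \ref{sec:char}.

\section{Preliminaries}\label{sec:prel}

The field $\ku$ is algebraically closed of characteristic zero. Let $H$ be a finite-dimensional Hopf algebra. A \emph{weight} is a simple Yetter--Drinfeld module over $H$. The \emph{monodromy} is $c^2_{X,Y}=c_{Y,X}c_{X,Y}$. If $H=\ku\Gamma$, then $g\in\Gamma$ acts on the component of degree $g$ of a weight $\lambda$ by a scalar $\theta_\lambda$, the \emph{twist}. The monodromy acts on a constituent $\nu$ of $\lambda\ot\lambda'$ by $\theta_\nu/\theta_\lambda\theta_{\lambda'}$.

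Let $V=\bigoplus V_i$ be a sum of weights with $\dim\BV(V)<\infty$. We give $V_i$ the degree $\alpha_i$, where the $\alpha_i$ are a basis of a lattice. This sign is opposite to that of \cite{GV}. Let $\cO(V)$ be the braided category of finite-dimensional graded modules over $\D(V)=\D(\BV(V)\#H)$. We put $\ch N=\sum_\gamma N_\gamma t^\gamma$, with $t_i=t^{\alpha_i}$, and write $|\gamma|$ for the total degree.

We recall some facts from \cite[\S3]{GV}. The Verma module $\fM(\lambda)=\BV(V)\ot\lambda$ has a simple head $\fL(\lambda)=\fL^V(\lambda)$, and these are all the simple modules up to shift. A simple module is also determined by its \emph{last weight}, the component of maximal degree. Simple Verma modules are projective.

Suppose that $V=U\oplus W$ with $W$ simple, and put $Z=\fL^U(W)$. Then $\BV(V)\#H\simeq\BV(Z)\#(\BV(U)\#H)$ and
\begin{equation}\label{eq:rec}
\fL^V(\lambda)\simeq\fL^Z(\fL^U(\lambda)).
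\end{equation}

\section{The general framework}\label{sec:gen}

\subsection{The homogeneous components}
A $\D(V)$-module $N$ is a Yetter--Drinfeld module over $\BV(V)$. The degree one parts $\mu:V\ot N\to N$ and $\delta:N\to V\ot N$ of its action and coaction satisfy
\begin{equation}\label{eq:yd}
\delta\mu=1-c^2_{V,N}+(\id\ot\mu)(c_{V,V}\ot\id)(\id\ot\delta).
\end{equation}
Let $\fL_k$ be the component of total degree $k$ of $\fL(\lambda)$. For $k>0$, the map $\mu$ is onto $\fL_k$ and $\delta$ is injective on it. So $\fL_k$ is the image of $\varphi_k=\delta\mu\in\End(V\ot\fL_{k-1})$; compare \cite[Theorem 1.1]{HS2}.

Iterating, $\fL_k$ is the image of $S_k=\delta^k\mu^k\in\End(V^{\ot k}\ot\lambda)$. By \eqref{eq:yd}, $S_k$ is a universal polynomial in the braidings of adjacent copies of $V$ and in $T=\id\ot c^2_{V,\lambda}$. With $a=c_{V,V}\ot\id$,
\begin{equation}\label{eq:S2}
S_1=1-T,\qquad S_2=(1-T)\big(1-aTa+a(1-T)\big).
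\end{equation}
Thus characters are compatible with braided equivalences, and with restriction to a subgroup containing the supports of $V$ and $\lambda$.

\begin{lema}\label{le:tw}
Let $H=\ku\Gamma$, and let $\kappa,\kappa_i$ be one-dimensional weights. Put $V_i'=V_i\ot\kappa_i$ and $\lambda'=\lambda\ot\kappa$. If this does not change the linear maps $c_{V_i,V_i}$, $c^2_{V_i,V_j}$ and $c^2_{V_i,\lambda}$, then
$\ch\fL^{V'}(\lambda')=\kappa\,\ch\fL^V(\lambda)|_{t_i\mapsto\kappa_it_i}$.
\end{lema}
\begin{proof}
The braidings $c_{V_i,V_j}$ are multiplied by scalars with $\epsilon_{ii}=\epsilon_{ij}\epsilon_{ji}=1$. Rescaling the summands $V_{i_1}\ot\cdots\ot V_{i_k}\ot\lambda$ removes these scalars and commutes with $T$.
\end{proof}

\subsection{Twists and traces}
Assume that $H=\ku\Gamma$, $V\neq0$ and $\theta_{V_i}=-1$ for all $i$. The square of the antipode is then $(-1)^{\deg}$. So $\cO(V)$ is pivotal, with trace the supertrace $\str$ and dimension $\sdim$. It has a twist $\vartheta$ with $\vartheta_{M\ot N}=c^2(\vartheta_M\ot\vartheta_N)$. We use the following standard facts.
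\begin{itemize}
\item[(T1)] $\vartheta$ acts on $t^\gamma\fM(\lambda)$ by $(-1)^{|\gamma|}\theta_\lambda$, as one sees on the generating weight. So $\theta_\nu=(-1)^{|\gamma|}\theta_\lambda$ for each composition factor $t^\gamma\fL(\nu)$ of $\fM(\lambda)$.
\item[(T2)] $\str$ vanishes on nilpotent endomorphisms and on endomorphisms of projective modules.
\item[(T3)] Let $N$ be simple and self-dual with $d=\sdim N\neq0$. Then $N\ot N=\ku\oplus N'$, and no shift of $\ku$ is a submodule or a quotient of $N'$.
\item[(T4)] Suppose moreover that $\vartheta_N=\pm1$ and $c^2_{N,N}$ is unipotent. Then the two generalized eigenspaces of $c_{N,N}$ are self-dual. Their superdimensions are $d(d\pm1)/2$, since $\str c_{N,N}=\pm d$.
\end{itemize}

\subsection{Reflections}
Let $H=\ku\Gamma$, and let $-a_{ij}$ be the maximal degree of $\fL^{V_i}(V_j)$. The reflection $R_iV$ replaces $V_i$ by $V_i^*$, and each other $V_j$ by the last weight of $\fL^{V_i}(V_j)$. Its Nichols algebra is again finite-dimensional \cite{AHS}.
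\begin{itemize}
\item[(R1)] If all iterated reflections have the same Cartan matrix $(a_{ij})$, then it is of finite type. Moreover $\ch\BV(V)=\prod_{\beta>0}\ch\BV(V_\beta)$, where $V_\beta$ is the summand of degree $\beta$ of an iterated reflection \cite{AHS,HS1}.
\item[(R2)] There is an equivalence $\cO(V)\simeq\cO(R_iV)$ which preserves characters. This is the equivalence of \cite{HS3,BLS}, applied over the product of $\Gamma$ with the lattice.
\end{itemize}
We call the shifted characters of simple $\D(V_\beta)$-modules \emph{$\beta$-strings}.

\begin{lema}\label{le:refl}
On a line parallel to a root $\beta$, every character is a sum of $\beta$-strings. The equivalence {\rm(R2)} sends $\fL^V(\lambda)$ to $\fL^{R_iV}(\lambda')$, where $\lambda'$ is the last weight of $\fL^{V_i}(\lambda)$, taken with its degree.
\end{lema}
\begin{proof}
For the first claim, reflect until $\beta$ is simple and restrict to $\D(V_\beta)$. For the second, the part of $\fL^V(\lambda)$ on $\Z\alpha_i$ is $\fL^{V_i}(\lambda)$. A highest weight for $R_iV$ is found by minimizing the coordinates $j\neq i$ and then maximizing the $i$-th one.
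\end{proof}

\subsection{Exterior algebras}
Let $T_j$ denote $c^2_{V,\lambda}$ acting on the $j$-th and the last factors of $V^{\ot k}\ot\lambda$.

\begin{theorem}\label{thm:ext}
Assume that $c_{V,V}=-\mathrm{flip}$.
\begin{enumerate}
\item[(a)] For any $H$, the component $\fL_k$ is the image of $\prod_j(1-T_j)$ on $\bigwedge^kV\ot\lambda$.
\item[(b)] If $H=\ku\Gamma$, then $\lambda=\bigoplus_{\tau\in GL(V)}\lambda_\tau$ as a vector space, with $c^2=\tau\ot\id$ on $V\ot\lambda_\tau$. As Yetter--Drinfeld modules,
\[\fL(\lambda)\simeq\bigoplus_\tau\textstyle\bigwedge\big((1-\tau)V\big)\ot\lambda_\tau\ \subseteq\ \bigwedge V\ot\lambda.\]
The Hilbert series is $(1+t)^d\dim\lambda$, where $d\dim\lambda$ is the rank of $1-c^2_{V,\lambda}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) The $T_j$ commute by the braid relation $aTaT=TaTa$. The monodromy of the first factor with the others is $T_1$. By \eqref{eq:yd} and induction,
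\[\delta\mu^k=(\id\ot\mu^{k-1})\sum_j(-1)^{j-1}\pi_j(1-T_j),\]
where $\pi_j$ moves the $j$-th factor to the front. So $S_k$ is the antisymmetrizer times $\prod_j(1-T_j)$.

(b) The support of $V$ acts on $V$ by $-1$, so it generates an abelian normal subgroup $\Gamma_0$. If $v\in V$ and $n\in\lambda$ have degrees $h$ and $g$, then $c^2(v\ot n)=gv\ot hn$. Group the components of $\lambda$ according to the image of $g$ in $GL(V)$. These sums are $\Gamma_0$-stable, and we split them by characters $\xi$ of $\Gamma_0$. On each piece $c^2=\tau\ot\id$, where $\tau(v)=\xi(h)gv$. Now (a) gives the formula.

The partial traces over $V$ of the powers of $c^2$ are endomorphisms of $\lambda$, hence scalars. So the operators $\tau$ which occur have the same eigenvalues. They are semisimple because $c^2$ is.
\end{proof}

\section{The dihedral groups framework}\label{sec:dih}

\subsection{The weights}
Let $\DD_m=\langle x,y\mid x^2,y^m,(xy)^2\rangle$, and let $\omega$ be a primitive $m$-th root of unity. We write $[i,k]=[-i,-k]$ for the two-dimensional module induced from the degree $y^i$ and the character $y\mapsto\omega^k$ of $\langle y\rangle$. Its twist is $\omega^{ik}$. It is simple unless $2i\equiv2k\equiv0\pmod m$.

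For $m=2n$ the remaining weights are $M_{r,s,l}$ with $r,s,l\in\Z_2$. They have dimension $n$. On the component of degree $xy^r$, the elements $xy^r$ and $y^n$ act by $(-1)^s$ and $(-1)^l$. All weights are self-dual, and
\begin{gather*}
[i,k][p,q]=[i+p,k+q]+[i-p,k-q],\\
[i,k]M_{r,s,l}=M_{r+i,0,l+k}+M_{r+i,1,l+k}.
\end{gather*}

We shall use three braided autoequivalences. The automorphism $x\mapsto xy$ changes $r$, and twisting by the non-trivial $2$-cocycle changes $l$. Both fix every $[i,k]$. Dualizing the subgroup $\langle y\rangle$ exchanges $[i,k]$ and $[k,i]$; see \cite{N,NR}. We call this one the \emph{duality}.

For $\DD_3$ we name the weights as follows: $A$ is trivial, $B$ is the sign, $C=[0,1]$, $F=[1,0]$ and $K_\pm=[1,\pm1]$. The three-dimensional weights are $D$ and $E$, with twists $1$ and $-1$. Put $K=K_++K_-$. For $X\in\{C,F,K_+,K_-\}$,
\begin{gather*}
BD=E,\quad BX=X,\quad XD=D+E,\\
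X^2=A+B+X,\quad D^2=A+C+F+K.
\end{gather*}
The product of two different members of this set is the sum of the other two.

The weights of $\DD_6=\DD_3\times\Z_2$ are the products $\lambda\xi$ of a weight of $\DD_3$ and one of the four weights of $\Z_2$. We denote by $f$ the weight of $\Z_2$ with twist $-1$.

\subsection{Finite-dimensional Nichols algebras}
The classification is known; see \cite{CM} and its references. We derive the normal form that we need.

\begin{prop}\label{prop:list}
Let $m\geq3$ and $\dim\BV(V)<\infty$. Up to a braided autoequivalence, one of the following holds.
\begin{itemize}
\item[(I)] $V$ is supported in $\langle y\rangle$ and $c_{V,V}=-\mathrm{flip}$.
\item[(II)] $m=4$ and $V=[2,1]\oplus M_{0,1,0}^{\oplus r}$ with $1\leq r\leq3$.
\item[(III)] $m=8$ and $V=M_{0,1,0}$.
\item[(IV)] $m=3$ and $V=E$; or $m=6$ and $V=V'\oplus U^{\oplus j}$, $j\geq0$. Here $V'$ is $E\kappa$ or $E\kappa\oplus Cf$, where $\kappa$ is $Bf$ or a weight of $\Z_2$ other than $f$. The weight $U\in\{Af,Bf\}$ has trivial monodromy with $V'$.
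\end{itemize}
\end{prop}
\begin{proof}
Suppose that $V$ is supported in $\langle y\rangle$. A summand $[i,k]$ has $\omega^{ik}\neq1$, and it is of affine Cartan type unless $\omega^{ik}=-1$. Two summands $[i,k]$ and $[p,q]$ give a $4$-cycle unless $\omega^{iq+pk}=1$. Both diagrams are excluded by \cite{H}. So $iq/n$ and $pk/n$ are rational numbers with even sum and odd product, hence odd integers. A one-dimensional summand lies in $[n,n]$ with $n$ odd, and then all $p,q$ are odd. This gives (I).

Otherwise $V$ has a summand $X$ supported on reflections, necessarily with twist $-1$. Then $m\in\{3,4,6,8\}$ by \cite{FG} and \cite[\S4.1]{CM}. We use the following consequence of \cite[Theorem 2.1]{HV}. Two summands with non-trivial monodromy, whose supports generate a non-abelian group over which both are simple, have dimensions $(2,2)$, $(3,1)$, $(3,2)$, $(4,1)$ or $(4,2)$. In the case $(3,1)$ the monodromy has order $6$. In the case $(4,2)$ the derived subgroup acts non-trivially on the second summand.

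Let $m=4$. There are six weights with twist $-1$. The autoequivalences permute transitively the six Lagrangian subcategories equivalent to $\operatorname{Rep}\DD_4$ \cite{NR}, hence the two-dimensional weights with twist $1$. Tensoring by one-dimensional weights matches these with the former six. So we may move any chosen summand of $V$ to $[2,1]$.

Then $[1,2]$ is excluded by the first paragraph. The module $[2,1]^{\oplus j}\oplus M_{r,1,l}^{\oplus k}$ is of Cartan type at $-1$, and its diagram is two copies of the complete bipartite graph on $j+k$ vertices. Three non-isomorphic summands would have Cartan matrix $A_2^{(1)}$. Their reflections are again non-isomorphic triples, contradicting (R1). This gives (I) or (II).

Let $m=8$ and $X=M_{0,1,0}$. Over $\langle x,y^2\rangle\simeq\DD_4$, the module $X$ is a sum of two non-isomorphic weights. By the previous case no other summand is supported in this subgroup. The remaining candidates $M_{1,1,l}$, $[1,4]$ and $[3,4]$ are excluded by \cite{HV}.

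Let $m=3$ or $6$. By \cite{HV}, the other summands can only be $U$, $Cf$ or $Ff$. The last two do not occur together, by the first paragraph, and the duality of $\DD_3$ exchanges them. Two copies of one of them, together with $X$, have Cartan matrix $C_2^{(1)}$ or its transpose. Their reflections are of the same form, contradicting (R1).
\end{proof}

\section{Characters of simple $\D(V)$-modules}\label{sec:char}

\begin{theorem}\label{thm:main}
Let $m\geq3$, and let $\BV(V)$ be a finite-dimensional Nichols algebra over $\DD_m$, normalized as in Proposition \ref{prop:list}. The characters of all simple $\D(V)$-modules are given
\begin{itemize}
\item in case {\rm(I)}, by Proposition \ref{prop:I};
\item in case {\rm(II)}, by Lemma \ref{le:star} and Proposition \ref{prop:II};
\item in case {\rm(III)}, by Proposition \ref{prop:III};
\item in case {\rm(IV)}, by Lemma \ref{le:red}, formula \eqref{eq:PV} and Table \ref{tab:main}.
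\end{itemize}
\end{theorem}

We prove the four cases in turn. The case $m=3$ is due to \cite{PV}, and the case $m=4t\geq12$ to \cite{GV}.

\subsection{The exterior case}
Let $V=\bigoplus V_j$ with $V_j\subseteq[i_j,k_j]$, and let $I$ index the two-dimensional summands. Let $V_\lambda$ be the sum of those $V_j$ for which $1-c^2_{V_j,\lambda}$ is invertible. For $\lambda\subseteq[p,q]$ this means $\omega^{i_jq+pk_j}\neq1$.

\begin{prop}\label{prop:I}
If $\lambda\subseteq[p,q]$, then $\ch\fL(\lambda)=\lambda\ch\bigwedge V_\lambda$. If $\lambda=M_{r,s,l}$, then
\[\ch\fL(\lambda)=\ch{\textstyle\bigwedge}V_\lambda\cdot\sum_{J\subseteq I}M_{r+i_J,\,s,\,l+k_J}\prod_{j\in J}t_j,\]
where $i_J=\sum_{j\in J}i_j$ and $k_J=\sum_{j\in J}k_j$.
\end{prop}
\begin{proof}
We apply Theorem \ref{thm:ext}. In the first case $\tau$ has eigenvalues $\omega^{\pm(i_jq+pk_j)}$ on $V_j$, so $1-\tau$ is zero or invertible there.

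In the second case $\tau$ has eigenvalues $1$ and $-1$ on $V_j$ for $j\in I$. So each $J$ contributes the $n$-dimensional submodule of $\bigotimes_{j\in J}V_j\ot\lambda$ on which all $T_j=-1$. Its twist is $\theta_\lambda$, because $\theta_{V_j}=-1$. Its support and the action of $y^n$ give the other two indices.
\end{proof}

\begin{obs}
The formula in the arXiv version of \cite{GV} has an extra term $\ell_J+\epsilon_J$ in the middle index. It agrees with ours when $\ell_J$ is read modulo $2$.
\end{obs}

\subsection{The case $m=4$}
Let $V_0=[2,1]$ and $V_1=\dots=V_r=M_{0,1,0}$. Over $\Gamma_0=\langle x,y^2\rangle$, each $V_i$ is a sum of one-dimensional weights spanned by $u_i$ and $u_{i'}=yu_i$. The braiding coefficients $q_{ab}$ are signs. We choose the $u_i$ so that $U=\langle u_i\rangle$ and $U'=\langle u_{i'}\rangle$ are the two components of the diagram. They have type $A_2$, $A_3$ or $D_4$, with central vertex $0$.

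For $S\subseteq\{0,\dots,r\}$, take a weight of $\Gamma_0$ whose monodromy with $u_i$ is $-1$ exactly for $i\in S$. Let $\ell_S=\sum m_S(\gamma)t^\gamma$ be the Hilbert series of its simple $\D(U)$-module. Put $\Lambda_S=\sum_{i\in S}\varpi_i$, where the $\varpi_i$ are the fundamental weights. Write $o(\Lambda)$ for the Weyl orbit sum of $e^\Lambda$. Only four sets $S$ occur.

\begin{lema}\label{le:star}
We have $\ell_\emptyset=1$ and $\ell_{\{0,\dots,r\}}=\prod_{\beta>0}(1+t^\beta)$. In the other cases, $\sum m_S(\gamma)e^{\Lambda_S-\gamma}$ is as follows:
\[\begin{array}{c|l|l}
r&S=\{0\}&S=\{1,\dots,r\}\\\hline
1&o(\varpi_0)&o(\varpi_1)\\
2&o(\varpi_0)&o(\Lambda_S)+2\\
3&o(\varpi_0)+2&o(\Lambda_S)+2\sum_{i=1}^3o(2\varpi_i)+5\,o(\varpi_0)+8
\end{array}\]
The dimensions are $3,3$; $6,14$; and $26,272$.
\end{lema}
\begin{proof}
In this proof weights are elements of the weight lattice. Let $f_i,e_i$ be the components of $\mu,\delta$. By Lemma \ref{le:refl} the multiplicities are Weyl invariant. This settles the zero and minuscule weights. It also settles $S=\{0,\dots,r\}$, where the simple module reaches the top degree of $\BV(U)$.

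If $\Lambda_S$ is the highest root, the multiplicity of $0$ is the rank of the matrix $(e_jf_i)$ between the weight spaces $\alpha_i$ and $\alpha_j$. Its entries are non-zero exactly for adjacent $i,j$. The diagram is a star, so the rank is $2$.

There remains $r=3$ and $\Lambda=\varpi_1+\varpi_2+\varpi_3$. The dominant weights below $\Lambda$ are $2\varpi_i$ ($i>0$), $\varpi_0$ and $0$. The case $r=2$ gives multiplicity $2$ for $2\varpi_i$.

For $\varpi_0=\Lambda-\sum\alpha_i$ we use \eqref{eq:rec} over $\langle u_1,u_2,u_3\rangle$. Both $Z$ and $\fL_0$ are simple Verma modules of dimension $8$. So $Z\ot\fL_0$ is projective, hence free of rank one over the exterior algebra on the $e_i,f_i$ with $i>0$. The twist acts on it by a multiple of $\prod(1+n_i)$, where $n_i=\pm f_ie_i$. Since $0\notin S$, we get $\varphi_1=1-\prod(1+n_i)$. The relevant weight space is $\ku[n_1,n_2,n_3]/(n_i^2)$, where $\varphi_1$ has rank $5$. Thus the dimension is $264+m_0$, where $m_0$ is the multiplicity of $0$.

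After rescaling on weight spaces, $e_i$ and $f_i$ satisfy the relations of Lusztig's quantum group at $v=\sqrt{-1}$ \cite{L}. Our module is then a subquotient of the simple module $L_v(\Lambda)$ for the algebra with divided powers. They have the same multiplicities at non-zero weights, since no divided power is needed to reach $2\varpi_i$ or $\varpi_0$. Let $m'\geq m_0$ be the multiplicity of $0$ in $L_v(\Lambda)$.

The module $N=L_v(\varpi_0)$ has character $o(\varpi_0)+2$ and quantum dimension $-6$. The modules $L_v(2\varpi_0)$ and $L_v(2\varpi_i)$ are Frobenius pullbacks \cite[Ch.~35]{L}, of dimension and quantum dimension $28$ and $8$. In $N\ot N$ the weights $2\varpi_0,\Lambda,2\varpi_i,\varpi_0,0$ have multiplicities $1,2,6,12,28$. Hence its composition factors are
\[L_v(2\varpi_0)+2L_v(\Lambda)+2\sum_{i=1}^3L_v(2\varpi_i)+2N+(20-2m')\ku.\]
All their twists $v^{(\nu,\nu+2\rho)}$ equal $1$, so the argument of (T4) applies.

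One generalized eigenspace of $c_{N,N}$ contains the whole weight spaces $2\varpi_0$ and $\Lambda=2\varpi_0-\alpha_0$, because the two eigenvalues for $\mathfrak{sl}_2$ have ratio $-v^2=1$. By triality, the other has quantum dimension $24a-6b+j$ with $a,b\in\Z$, where $j$ counts its trivial factors. This number is $15$ or $21$, so $j\equiv3\pmod6$. Hence $20-2m'\geq3$ and $m_0\leq8$.

Conversely, reduce modulo $1+\sqrt{-1}$ the lattice generated by the $f_i$ from a highest vector. The result has as a composition factor the restricted simple module $L_2(\Lambda)$ of type $D_4$ in characteristic $2$. This has dimension $246$ \cite{Lu}, and multiplicity $2$ at $2\varpi_i$ by the matrix argument above. Since $246<264$, the remaining factors contain the weight $\varpi_0$. So they include $L_2(\varpi_0)$, of dimension $26$. Hence $264+m_0\geq272$.
\end{proof}

For a weight $\nu$ of $\Gamma_0$, let $\nu(\gamma,\gamma')=\Ind_{\Gamma_0}^{\DD_4}\big(\nu\prod u_i^{\gamma_i}u_{i'}^{\gamma'_i}\big)$.

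\begin{prop}\label{prop:II}
{\rm(a)} Let $\lambda$ be supported in $\Gamma_0$, and let $\nu$ be a weight of its restriction. Let $S$ and $S'$ be the sets of $i$ for which $u_i$, respectively $u_{i'}$, has monodromy $-1$ with $\nu$. Put
\[\Xi=\sum_{\gamma,\gamma'} m_S(\gamma)m_{S'}(\gamma')\,\nu(\gamma,\gamma')\,t^{\gamma+\gamma'}.\]
If $\dim\lambda=2$, then $\ch\fL(\lambda)=\Xi$. If $\dim\lambda=1$, then
\[\ch\fL(\lambda)=\tfrac12\Xi+\sum_\gamma m_S(\gamma)\Big(\lambda\prod_i({\textstyle\bigwedge^2}V_i)^{\gamma_i}-\tfrac12\nu(\gamma,\gamma)\Big)t^{2\gamma}.\]
For $S=\{0,\dots,r\}$ the last expression is $\lambda\ch\BV(V)$.

{\rm(b)} Let $\lambda$ be supported outside $\Gamma_0$. Put $S=\{i:(c^2_{V_i,\lambda})^2=-1\}$ and expand $\ell_S/\prod_{\beta>0}(1+t^\beta)=\sum b_\gamma t^\gamma$. Then
\[\ch\fL(\lambda)=\ch\BV(V)\sum_{b_\gamma\neq0}b_\gamma\lambda_\gamma t^\gamma,\]
where $\lambda_\gamma$ is the unique weight in $\lambda\prod V_i^{\gamma_i}$ with twist $(-1)^{|\gamma|}\theta_\lambda$. The Hilbert series is $2\ell_S\prod_{\beta>0}(1+t^\beta)$.
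\end{prop}
\begin{proof}
(a) Over $\Gamma_0$ the operators for $U$ and $U'$ commute up to sign. So $\fL^V(\nu)$ is the tensor product of the simple modules for $U$ and $U'$. If $\dim\lambda=2$, then $\fL(\lambda)$ is induced from it.

If $\dim\lambda=1$, then $y$ exchanges the bidegrees $(\gamma,\gamma')$ and $(\gamma',\gamma)$. In bidegree $(\gamma,\gamma)$ it acts as a multiple of the flip. A word in the $u_i$ times the same word in the $u_{i'}$ is, up to sign, a product of elements $u_iu_{i'}$. So the symmetric part is isotypic of weight $\lambda\prod(\bigwedge^2V_i)^{\gamma_i}$. Its dimension exceeds that of the antisymmetric part by $m_S(\gamma)$.

(b) We imitate the passage from Hopf bimodules to Yetter--Drinfeld modules \cite{S}. On $N=\fL(\lambda)$ we have $c^2(u_b\ot n)=u_{b'}\ot k_bn$ for certain operators $k_b$, where $b''=b$. They commute with $e_a$ and $f_a$ up to the sign $q_{ab'}q_{ba}$. By \eqref{eq:yd},
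\[e_af_b-q_{ba}f_be_a=\delta_{a,b}-\delta_{a,b'}k_b.\]
The unprimed operators make $N$ a Hopf module over $\BV(U)$. So $N\simeq\BV(U)\ot N^0$, where $N^0=\bigcap\ker e_i\simeq N/\sum f_iN$. The operators $e_{i'}$ and $\tilde f_j=f_{j'}+f_jk_{j'}$ preserve $N^0$, and
\[e_{i'}\tilde f_j-q_{j'i'}\tilde f_je_{i'}=\delta_{i,j}(1-k_ik_{i'}).\]
This is \eqref{eq:yd} for $U'$, with the monodromy replaced by its square.

The $\tilde f_j$ induce the $f_{j'}$ on $N/\sum f_iN$, so they generate $N^0$ from $\lambda$. A vector of $N^0$ killed by all $e_{i'}$ lies in $\lambda$. Hence $N^0$ has Hilbert series $2\ell_S$.

Finally, $\lambda\prod V_i^{\gamma_i}$ involves at most two weights, and their twists are opposite. By (T1), $\ch\fL(\lambda)/\ch\BV(V)$ is a series in the $\lambda_\gamma t^\gamma$. The Hilbert series determines its coefficients.
\end{proof}

\subsection{The case $m=8$}
Let $V=M_{0,1,0}$. Let $\sigma$ and $\eta$ be the characters with kernels $\langle y\rangle$ and $\langle x,y^2\rangle$, placed in trivial degree. Let $\zeta$ be the trivial character placed in degree $y^4$. Put
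\[a=[2,4],\quad b=[4,2],\quad s=[2,2],\quad\nu=[0,1],\quad\Sigma=(1+\eta)(1+\zeta).\]
Since $\eta$ and $\zeta$ have trivial monodromy with $V$, tensoring by them commutes with $\fL$. So does the duality, once it is composed with the other two autoequivalences so as to fix $V$. It then exchanges $\eta$ with $\zeta$, and the two outer indices of the four-dimensional weights.

\begin{prop}\label{prop:III}
Up to these symmetries, the simple modules which are not Verma modules are $\fL(1)=\ku$ and
\begin{align*}
\ch\fL(V)&=V+(1+\eta)s\,t+Vt^2,\\
\ch\fL(b)&=b+\sigma Vt+(1+\eta)(a+\sigma)t^2+\sigma Vt^3+bt^4,\\
\ch\fL(s)&=s+Vt+\Sigma t^2+Vt^3+st^4,\\
\ch\fL(\nu)&=\nu+M_{0,0,1}t+a\nu t^2+M_{0,0,1}t^3+\nu t^4,\\
t\ch\fL(\sigma V)&=s\ch\BV(V)-(1+t^4)\ch\fL(s),\\
t\ch\fL(M_{0,1,1})&=\nu\ch\BV(V)-(1+t^4)\ch\fL(\nu).
\end{align*}
Moreover,
\begin{equation}\label{eq:B8}
\ch\BV(V)=1+(1+\eta\zeta)t^4+t^8+(t+t^5)\ch\fL(V)+t^2\ch\big(\fL(a)\oplus\fL(b)\big).
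\end{equation}
\end{prop}
\begin{proof}
The module $V$ has a basis $v_j$, $j\in\Z_4$, of degrees $xy^{2j}$. The action is $xv_j=-v_{-j}$ and $yv_j=v_{j-1}$. One reads off
\[V\ot V=\Sigma+(1+\eta)(a+s)+(1+\zeta)b,\qquad\BV^2(V)=(1+\eta)s+a+b.\]

In the basis $p_\pm=v_0\pm v_2$, $q_\pm=v_1\pm v_3$, the braiding is diagonal of type $A_2\times A_2$. The two factors have the commuting top elements
\[(p_+q_-)^2=-(q_-p_+)^2,\qquad(q_+p_-)^2=-(p_-q_+)^2.\]
These are fixed by $x$. They are exchanged by $y$, and by the operator which multiplies degree $y^k$ by $\omega^k$. So they span $1+\eta\zeta$, and $\BV^8(V)$ is trivial.

Let $\lambda$ be supported in $\langle x,y^2\rangle$. By Proposition \ref{prop:II} with $r=1$, the Hilbert series of $\fL(\lambda)$ is $hh'\dim\lambda$, where
\[h,h'\in\{1,\ 1+t+t^2,\ (1+t)^2(1+t^2)\}.\]
The component $\fL_1$ consists of the weights of $V\ot\lambda$ whose twist is not $-\theta_\lambda$. This determines the Hilbert series unless $\dim\fL_1=2\dim\lambda$, and it always determines the maximal degree. It shows that $\fM(\sigma)$ and $\fM([2,k])$, $k$ odd, are simple, and that $\fL(\sigma V)$ and $\fL(M_{0,1,1})$ have dimension $96$. It also gives $\ch\fL(V)$, whose last weight must again be $V$ by dualizing.

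Over $\DD_4$, the composition factors of $\fM(1)$ are obtained by squaring the decomposition $1+2t(1+t+t^2)+t^4$ for $A_2$. Those beginning in degree $2$ have highest weights $\BV^2(V)-\fL(V)_1=a+b$. This proves \eqref{eq:B8} and shows that $\dim\fL(b)_2=6$.

For $\lambda=b,s,\nu$, the module $V\ot\lambda$ has one weight $\lambda'$ outside $\fL_1$. So $\fL_2$ is contained in $\BV^2(V)\lambda-\fL(\lambda')_1$. It is also contained in $V\ot\fL_1$. These bounds leave $(1+\eta)(a+\sigma)$, $\Sigma$ and $a\nu$, respectively. They are attained, by the Hilbert series. By dualizing, it remains only to find the last weights.
\begin{itemize}
\item Since $\BV^6(V)\simeq\BV^2(V)$, the last weight of $\fL(b)$ is $a$ or $b$. It is fixed by $\eta$, so it is $b$.
\item The last weight $\nu'$ of $\fL(\nu)$ occurs in $\Sigma\nu$ and satisfies $a\nu'=a\nu$. As $t^4\fL(\nu')$ occurs in $\fM(\nu)$, its twist is $1$. Hence $\nu'=\nu$.
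\item The last weight $s'$ of $\fL(s)$ is $s$ or $\eta s$, by the Hilbert series. The factors of $\fM(s)$ are $\fL(s)$, $t\fL(\sigma V)$ and $t^4\fL(s')$. Pass to the quotient of the rational fusion ring by $\eta=\zeta=-1$. There $s\not\equiv0$ and $\ch\BV(V)\equiv(1+t^4)^2$. So $s'\equiv s$, and $s'=s$.
\end{itemize}
The formulas for $\sigma V$ and $M_{0,1,1}$ follow by counting dimensions.

The weights left are $[i,k]$ with $i,k$ odd, $M_{1,0,1}$ and $M_{1,1,1}$. For these, (T1) shows that $\fM(\lambda)$ involves only shifts of $\fL(\lambda)$ and $\eta\zeta\fL(\lambda)$. Let $p(t)$ count them. Taking dimensions, $p$ divides $(1+t)^4(1+t^2)^2$. In the quotient ring above $\lambda\not\equiv0$, because $\eta\lambda$ and $\zeta\lambda$ have twist $-\theta_\lambda$. So $p$ also divides $(1+t^4)^2$, and $p=1$.
\end{proof}

\subsection{The cases $m=3$ and $m=6$}
We list the homogeneous components of a module in order. By \cite{PV}, the simple objects of $\cO(E)$ over $\DD_3$ are
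\begin{equation}\label{eq:PV}
\ba=(A),\quad\bc=(C,D,F),\quad\bff=(F,D,C),\quad\be=(E,K,E),
\end{equation}
and the Verma modules $\bb,\bd,\bk_\pm$. The latter have characters $\lambda\cdot(A,E,K,E,A)$ for $\lambda=B,D,K_\pm$.

\begin{lema}\label{le:red}
Let $m=6$ and $V=V'\oplus U^{\oplus j}$ be as in {\rm(IV)}. Then $\ch\fL^V(\nu)$ is $\ch\fL^{V'}(\nu)$ if $c^2_{U,\nu}=1$, and it is $\ch\bigwedge U^{\oplus j}\cdot\ch\fL^{V'}(\nu)$ otherwise.

Put $V_1=E$, $V_2=Cf$ and $\kappa_1=\kappa$. Put $\kappa_2=A$ if $c^2_{\kappa,f}=1$, and $\kappa_2=B$ otherwise. There is a one-dimensional weight $\kappa_0$ with $c^2_{V_i,\kappa_0}=c^2_{\kappa_i,\nu}$ for $i=1,2$, and
\[\ch\fL^{V'}(\nu)=\kappa_0\ch\fL^{V''}(\kappa_0\nu)|_{t_i\mapsto\kappa_it_i},\]
where $V''$ is $V_1$ or $V_1\oplus V_2$, according to the rank of $V'$.
\end{lema}
\begin{proof}
The first claim follows from \eqref{eq:rec} and Theorem \ref{thm:ext}(a), with $T$ scalar. The weight $\kappa_0$ exists because $B$ has monodromies $(-1,1)$ with $(V_1,V_2)$, while the sign of $\Z_2$ has monodromies $(1,-1)$. Since $BC=C$, Lemma \ref{le:tw} applies.
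\end{proof}

\subsubsection{The algebra of dimension $2304$}
From now on $V=E\oplus Cf$. For a highest weight $\lambda\xi$ we put $\epsilon=c^2_{f,\xi}=\pm1$ and write $\fL^\epsilon(\lambda)$. We omit the weights of $\Z_2$, which are determined by $\xi$ and the degree.

We place the degree $i\alpha_1+j\alpha_2$ at the point $(p,q)=(i-j,j)$, and denote the shifts in $p$ and $q$ by $u$ and $w$. Each \emph{row}, where $q$ is constant, is an object of $\cO(E)$. We shift simple and Verma modules in $\cO(E)$ so that they are centred at $p=0$. Put $\bk=\bk_++\bk_-$ and $\sy j=u^j+u^{-j}$. Then $\vartheta=1$ on $\ba,\bb,\bd,\be$ and $\vartheta=-1$ on $\bc,\bff$. Dualizing exchanges $\bc$ with $\bff$, and $u$ with $u^{-1}$.

The reducible Verma modules in $\cO(E)$ have characters
\begin{align*}
\fM(A)&=\sy2\ba+\be,&\fM(C)&=u^{-1}\bc+\be+u\bff,\\
\fM(E)&=\sy1(\be+\ba)+\bc+\bff,&\fM(F)&=u^{-1}\bff+\be+u\bc.
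\end{align*}
By BGG reciprocity \cite{V}, projective modules are determined by their characters, and the projective covers of $\bc$, $\bff$ and $\be$ are
\begin{gather*}
P_\bc=3\bc+(\sy2+1)\bff+\sy1(2\be+\ba),\qquad P_\bff=P_\bc^*,\\
P_\be=(\sy2+5)\be+2(\sy2+1)\ba+2\sy1(\bc+\bff).
\end{gather*}
Each has socle isomorphic to its head. The fusion rules give the following identities of characters; see also \cite{PV2}.
\begin{align*}
\bc\bc&=\bb+2\be+\sy1\bc+(\sy2+1)\ba,&\bc\bff&=\ba+\bk,\\
\be\be&=\bk+2\be+\sy1(\bc+\bff)+(\sy2+2)\ba,&\bc\bb&=P_\bff,\\
\bc\be&=\bd+2\bff+\sy1\be,&\bb\be&=\sy1\bd+\bk,\\
\bc\bd&=P_\be+\sy1\bd+\bk,&\bc\bk_\pm&=P_\bc+\bd+\sy1\bk_\mp,\\
\bc P_\bc&=2P_\be+3\bb+2\sy1\bd+(\sy2+1)\bk.
\end{align*}

\begin{prop}\label{prop:IV}
Every $\fL^\epsilon(\lambda)$ is self-dual up to shift, and its character is given by Table \ref{tab:main}.
\end{prop}

\begin{table}[h]
\[\begin{array}{c|c|c|l|r}
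\epsilon&\lambda&\text{sides}&\text{rows, from the first to the middle one}&\dim\\\hline
+&A&0000&\ba&1\\
+&B&4040&\bb;\ \ 2\bff+\sy1\be;\ \ \bk+\ba&141\\
+&C&2020&\bc;\ \ \be&24\\
+&D&4141&\ch\fM(D)/(1+uw)(1+u^{-1}w)&1728\\
+&E&2121&\be;\ \ \bd+\bff;\ \ \bk+\be&164\\
+&F&2222&\bff;\ \ \bk;\ \ P_\bc+\bc+\bd;\ \ P_\be+\be+2\bb&530\\\hline
-&A&0202&\ba;\ \ \bc;\ \ \bb&28\\
-&B&4242&\text{Verma module}&2304\\
-&C&2222&\bc;\ \ \bc\bc;\ \ P_\bff+\bff+\bd;\ \ 2\bc\bff+\sy1\bd&536\\
-&D&4141&\bd;\ \ \sy1\bd+\be\be-\ba;&\\
&&&\quad3\bd+3\bc+\sy1(2\be+\be\be);\ \ \bk\be-\bb&1620\\
-&E&2121&\be;\ \ 2\bff+\sy1\be;\ \ \bk&136\\
-&F&2222&\bff;\ \ \bc\bff;\ \ P_\bc+\bc+\bd;\ \ \bc\bc+\bff\bff+\sy1\bd&536\\\hline
\pm&K_+,K_-&4242&\text{Verma module}&4608
\end{array}\]
\caption{The simple modules for $V=E\oplus Cf$. The remaining rows are the duals of those listed, in reverse order. For $\fL^+(D)$ the whole character is given.}
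\label{tab:main}
\end{table}

We first find the boundary of each character. Proposition \ref{prop:I}, formula \eqref{eq:PV} and Lemma \ref{le:tw} give the reflections of $V$ and the strings. The root system has type $B_2$. The strings which are not Verma characters are as follows.
\[\begin{array}{c|c|l|l}
\beta&\BV(V_\beta)&\epsilon=+&\epsilon=-\\\hline
(1,0)&AEKEA&A,\ EKE,\ CDF,\ FDC&A,\ EKE,\ CDF,\ FDC\\
(1,1)&AFB&A,\ B,\ F,\ DE,\ ED&DD,\ EE\\
(0,1)&ADKDA&A,\ DKD,\ CEF,\ FEC&B,\ EKE,\ CDF,\ FDC\\
(-1,1)&ACB&A,\ B,\ C,\ DE,\ ED&DD,\ EE
\end{array}\]
Here a word such as $EKE$ stands for the sequence $(E,K,E)$.

Start at $\lambda$ and follow one string in each direction, in the order listed. By Lemma \ref{le:refl}, this traces half of the boundary of the convex hull of $\ch\fL^\epsilon(\lambda)$, together with the weights on it. The four lengths are the ``sides'' in Table \ref{tab:main}. The path always ends at $\lambda$. So the module is self-dual, which gives the other half of the boundary. When the sides are $4242$, the path reaches the top degree and the Verma module is simple.

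We now use \eqref{eq:rec} with $Z=\fL^E(Cf)=\bc$, and write $\fL_q$ for the $q$-th row. Thus $\fL_q$ is the image of $\varphi_q\in\End(Z\ot\fL_{q-1})$. On $Z\ot\mathbf x$, with $\mathbf x$ simple, we have $c^2=-\epsilon\vartheta/\vartheta_{\mathbf x}$. By (R1), the rows of $\BV(Z)$ are
\begin{equation}\label{eq:BZ}
\ba;\ \ \bc;\ \ \bb+\be;\ \ 3\bff+\sy1\be;\ \ \bk+2\ba;\ \ 3\bc+\sy1\be;\ \ \bb+\be;\ \ \bff;\ \ \ba.
\end{equation}
We denote by $\fQ(\mathbf x)=\BV(Z)\ot\mathbf x$ the Verma module for $Z$.

\subsubsection{Proof of Proposition \ref{prop:IV} for $\epsilon=-$}\

\emph{The weight $A$.} There are five rows, with $\fL_1=\bc$ and $\fL_3=\bff$. The row $\fL_2$ is a quotient of $\bb+\be$, and it contains $\bb$ by the boundary. The column $p=-1$ is a sum of strings, so it is $(C,D,F)$ and not $(C,D+E,F)$. Hence $\fL_2=\bb$.

By \eqref{eq:S2}, this row is the image of $(1+c)^2$, where $c=c_{Z,Z}$. Also $c=1$ on the first weight $\bigwedge^2V_2$ of $\bb$. Therefore
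\begin{equation}\label{eq:cubic}
(c-1)(c+1)^2=0,\qquad\ker(c-1)=\bb.
\end{equation}

\emph{The weight $E$.} The first and last rows of $\fQ(\ba)$ give the factors $(1+w^4)\fL(A)$. What remains of \eqref{eq:BZ} has five rows and begins with $\be$. Every simple module with $\epsilon=-$ has at least five rows, so the remainder is $w^2\fL(E)$.

\emph{The weights $C$ and $F$.} Here $1-c^2$ is invertible on $Z\ot\fL_0$. So $\fL(C)$ and $w^2\fL(F)$ exhaust the rows $0,1,7,8$ of $\fQ(\bc)$. Any other factor is $u^jw^2\fL(A)$ or $u^jw^2\fL(E)$. We have $|j|\leq1$ by the width, and $j$ is odd by (T1).

The columns $p=\pm3$ have $(E,K,E)$ left over. The same holds for $\fQ(\bff)$. Hence, on characters,
\begin{align*}
\fQ(\bc)&=\fL(C)+w^2\fL(F)+\sy1w^2\fL(E),\\
\fQ(\bff)&=\fL(F)+w^2\fL(C)+\sy1w^2\fL(E).
\end{align*}
Solving row by row gives the table.

\emph{The weight $D$.} The same reasoning, now with $j$ even, gives
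\[\fQ(\be)=(1+w^4)\fL(E)+w\fL(D)+w^2\big(n_A\fL(A)+n_E\fL(E)\big).\]
We discard the simple projective summands from each row. By (T3), row $2$ of $\fQ(\be)$ becomes $\ba\oplus Y$. Here $Y$ has no trivial submodule or quotient, and $[Y:\be]=2$.

Row $1$ of $\fL(D)$ becomes a subquotient $Y'$ of $\ba\oplus Y$, with character $\ba+Y-n_A\ba-n_E\be$. It is also the image of an endomorphism of $P_\be\subset Z\ot\bd$, so its head and socle are $\be$. As $Y'$ is not simple, $n_E=0$. Only trivial factors have then been removed, so $Y'$ is $Y$ or $\ba\oplus Y$. Its head is simple, hence $n_A=1$.\qed

\subsubsection{Proof of Proposition \ref{prop:IV} for $\epsilon=+$}\

Clearly $\fL(A)=\ba$. Consider a composition factor of $\fM(\lambda)$ whose highest weight $\nu$ lies at $(p,q)$ relative to $\lambda$. Since $\theta_f=-1$, (T1) reads $\theta_\nu=(-1)^{p+q}\theta_\lambda$. Moreover, $p+q$ is odd exactly when just one of $\lambda,\nu$ is three-dimensional.

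\emph{The weight $D$.} By this rule, $\ch\fM(D)=\pi(u,w)\ch\fL(D)$, where all monomials of $\pi$ have even degree. Comparing boundaries, the Newton polygon of $\pi$ has vertices $1,u^{\pm1}w,w^2$, each with coefficient $1$. Its only other lattice point is $w$, which is odd.

\emph{The weight $C$.} There are three rows, and $\fL_1=(1-c)\BV^2(Z)=\be$ by \eqref{eq:cubic}.

\emph{The weight $B$.} Remove $(1+w^8)\fL(A)$ and $(w+w^5)\fL(C)$ from $\fQ(\ba)$. The remainder has rows
\[\bb;\quad2\bff+\sy1\be;\quad\bk+2\ba;\quad2\bc+\sy1\be;\quad\bb.\]
A factor other than $\fL(B)$ lies in the three inner rows, so it is a shift of $\fL(A)$ or $\fL(C)$. The second row contains no $\bc$. So $\fL(B)$ has the rows displayed, except that $\fL_2=\bk\oplus\ba^{\oplus j}$ for some $j$. This is a quotient of $Z\ot Z\ot\bb$, so $j\leq[\bc\bc:\bb]=1$.

For the lower bound, let $N$ be $\fL(C)$ centred at the origin, so that $\sdim N=-4$. By their size, the factors of $N\ot N$ are shifts of $\fL(A)$, $\fL(B)$, $\fL(C)$ and $\fL(E)$. By the parity rule all have twist $1$, so (T4) applies.

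Let $N'$ be the generalized eigenspace of $c_{N,N}$ whose first row contains $\bb$. By \eqref{eq:cubic} this row is exactly $\bb$. The next row of $N\ot N$ is $2\bc\be$, which contains no shift of $\bc$. So $N'$ has one factor $\fL(B)$, and its other factors are one-dimensional.

By (T3), after splitting off at most one trivial summand, $N'$ has head and socle $\fL(B)$. Thus $N'$ is $\fL(B)$ or $\fL(B)\oplus\ku$. Now $\sdim N'\in\{6,10\}$ and $\sdim\fL(B)=4+j$. Hence $j=1$.

We record a consequence. The row $\fL(B)_1$ is the image of the nilpotent endomorphism $1+\vartheta$ of $P_\bff$, and it contains $\bff$ twice. So $1+\vartheta$ has rank $2$ on the three-dimensional algebra $\End P_\bff$. Applying the duality of $\DD_3$,
\begin{equation}\label{eq:End}
\End P_\bc=\ku[z]/(z-1)^3,\qquad z=-\vartheta.
\end{equation}

\emph{The weight $E$.} On $Z\ot\be$, the map $\varphi_1$ is invertible on $\bd$ and nilpotent on its complement. The columns $p=\pm2$ of $\fL(E)$ are $(D,K,D)$. So $\fL_1=\bd+j\bff$ with $j\leq1$. The diagonal string $(K,2C+K,K)$ starting at $(0,0)$ forces $j=1$.

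Now $Z\ot\fL_1$ is the direct sum of $\ba$, $P_\be$ and simple projective modules. By the boundary, $\fL_2=\bk+i\be+i'\ba$. In the column $p=1$, remove the strings starting in rows $0$ and $1$. This leaves $(i-1)E$ in row $2$. A string starting there would be too long, so $i=1$.

Suppose that $i'>0$. Since $\fL_2$ is self-dual and contains $\be$ once, it has a trivial quotient. So $\varphi_2$ is non-zero on $\ba$, which is the only trivial submodule of $Z\ot\fL_1$. By (T2), $\str\varphi_2\neq0$. On the other hand, \eqref{eq:yd} gives
\[\str\varphi_2=\str(1-c^2_{Z,\fL_1})+\str\big((c\ot\id)(\id\ot\varphi_1)\big).\]
The first term vanishes because $c^2=1$ on $\ba$. The partial trace of $c$ is a scalar, so the second term is a multiple of $\str\varphi_1=0$. This contradiction shows that $i'=0$.

\emph{The weight $F$, rows $1$ and $2$.} We have $\fL_1=\bk$, and
\[Z\ot\fL_1=2P_\bc\oplus2\bd\oplus\sy1\bk.\]
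By the boundary, $\varphi_2$ kills $\sy1\bk$.

On $Z\ot Z\ot\bff$ put $a=c\ot\id$ and $T=\id\ot c^2$. The operator $z=aTaT=-\vartheta$ is central. We identify $Z\ot\fL_1$ with the image of $1-T$. The eigenvalues $T_1,T_2$ of $T$ on it are the primitive cube roots of unity. Let $\psi$ be the restriction of $(1-T)a$. Then $\varphi_2=1-zT^{-1}+\psi$ by \eqref{eq:yd}.

By \eqref{eq:cubic}, $a^2=1-a+a^{-1}=1-a+z^{-1}TaT$. Together with $aTa=zT^{-1}$, this yields
\begin{equation}\label{eq:psi}
\psi^2=(1-T)(1-zT^{-1})-\psi+z^{-1}T\psi T.
\end{equation}

On $2P_\bc$, the map $\psi$ is a $2\times2$ matrix over the ring \eqref{eq:End}. On $2\bd$ it is a matrix over $\ku$, and $z=-1$. In both cases $T=\operatorname{diag}(T_1,T_2)$, and some off-diagonal entry of $\psi$ is a unit. Otherwise, modulo the radical of $\End(Z\ot Z\ot\bff)$, the map $a$ would be diagonal there with entries $\pm1$. Then $z=aTaT$ would give $T_j^2=\pm1$.

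Put $\Delta=\det\psi$ and apply the Cayley--Hamilton theorem to \eqref{eq:psi}. The off-diagonal entries give $\operatorname{tr}\psi=z^{-1}-1$. The diagonal entries give
\[\psi_{jj}=z\big(\Delta(1-T_j)/3-T_j+z\big).\]
Hence $\Delta=z^{-2}-z^{-1}-1-2z$ and $\sum T_j\psi_{jj}=z(1-z)$. Therefore
\[\det\varphi_2=\Delta+\operatorname{tr}\psi-z^2(1-z)+1+z+z^2=z^{-2}(1-z^2)(1-z^3).\]

On $2\bd$ the determinant vanishes, so the image is $\bd$. On $2P_\bc$ the elementary divisors are $1$ and $(z-1)^2$. The latter spans the socle of $\End P_\bc$, so its image is $\bc$. Thus $\fL_2=P_\bc\oplus\bc\oplus\bd$.

\emph{The weight $F$, row $3$.} The component of $\fL_3$ at $p=3$ is $E$. In $Z\ot\fL_2$ this weight occurs at $p=3$ only in the summands $P_\be$, once in each. So some component $P_\be\to P_\be$ of $\varphi_3$ is not nilpotent, hence invertible. Thus $\fL_3=P_\be\oplus Y$, with $Y$ self-dual and zero at $p=\pm3$.

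The column $p=2$ is $(K,2D+2E,*,2D+2E,K)$, so its middle entry is $K^2+jA$. Hence $Y$ has $2B+jA$ at $p=\pm2$. Inspecting the factors of $Z\ot\fL_2$, we get $Y=2\bb\oplus Y'$. Here $Y'$ has $i$ factors $\be$, and its other factors are one-dimensional.

The column $p=1$ begins with
\[C,\quad2D+2E,\quad A+B+2C+6F+3K,\quad6D+(6+i)E.\]
Removing the strings which start in rows $0,1,2$ leaves $2D+(i-1)E$ in row $3$. As before, $i=1$.

Finally, no shift of $Z^*=\bff$ is a submodule or a quotient of $\fL_2$. So $Z\ot\fL_2$ has no one-dimensional submodule or quotient, and neither has $Y'$. Hence $Y'=\be$. This completes the proofs of Proposition \ref{prop:IV} and Theorem \ref{thm:main}.\qed

\end{document}
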